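\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Conf}{Conf}

\title{Cup products and the covering type of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering type of a space is the least number of vertices of a simplicial complex of the same homotopy type. The standard lower bounds for it use only the degrees of cohomology classes with non-zero product.

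We show that, in an arbitrary simplicial complex with few vertices and under a parity condition on a binomial coefficient, multiplication by a mod $2$ cohomology class is either zero or a conjugate Steenrod square. No manifold or duality hypothesis is needed.

Moreover, we prove that a small complex which dominates $S^i\times S^j$ up to homotopy yields an axial map of real projective spaces. With $d=i+j$, it follows that the covering type of $S^i\times S^j$ is $2d-O(\log d)$ for all $i,j$, and exactly $2d+4$ whenever $\binom di$ is odd.
\end{abstract}

\noindent{\small\emph{MSC 2020:} Primary 55M30. Secondary 05E45, 55S10, 57Q15.}

\section{Introduction}

An open cover of a space is called \emph{good} if all non-empty intersections of its members are contractible. Karoubi and Weibel \cite{KW} defined the \emph{covering type} $\ct(X)$ to be the least size of a good cover of a space homotopy equivalent to $X$. For a finite complex $X$, this is also the least number of vertices of a simplicial complex homotopy equivalent to $X$.

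Our subject is the problem of determining this number for a product of two spheres. Let $1\le i\le j$ and $d=i+j$. The following is known.
\begin{enumerate}[(i)]
\item Govc, Marzantowicz and Pave\v si\'c \cite{GMP} bounded the covering type in terms of cup products, by an argument which for projective spaces goes back to Arnoux and Marin \cite{AM}. For $S^i\times S^j$ their bound is $i+2j+O(1)$.
\item Klee and Novik \cite{KN} triangulated $S^i\times S^j$ with $2d+4$ vertices. For even $d$, K\"uhnel \cite{Ku} triangulated $S^1\times S^{d-1}$ with $2d+3$ vertices.
\item Borghini and Minian \cite{BM} determined the covering types of all closed surfaces.
\item For combinatorial manifolds with the homology of $S^i\times S^j$, Brehm and K\"uhnel \cite{BK} proved the lower bound $i+2j+4$. Vertex-minimal triangulations of sphere bundles over the circle were determined in \cite{BD,CSS}. These results assume that the complex is a manifold.
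\end{enumerate}
Thus the covering type of $S^k\times S^k$ was only known to lie between roughly $3k$ and $4k$. The recent superpolynomial bounds for projective spaces \cite{FHMNV} concern high powers of a one-dimensional class and do not bear on this gap.

\medskip
We close the gap up to a logarithmic term. Let $\ax(i,j)$ be the least $r$ for which there is a continuous map $S^i\times S^j\to S^{r-1}$ that is odd in each variable.

\begin{theo}\label{thm:main}
Let $1\le i\le j$ and $d=i+j$. Then
\[ d+3+\ax(i,j)\ \le\ \ct(S^i\times S^j)\ \le\ 2d+4 .\]
We have $\ct(S^i\times S^j)=2d+4$ if $\binom di$ is odd, and $\ct(S^i\times S^j)>2d-32\log_2 d$ in all cases.
\end{theo}

When $\binom di$ is even, we do not determine the exact value in general (cf.\ Example~\ref{eg:small}).

The mod $2$ part of Theorem~\ref{thm:main} is an instance of a restriction on the cohomology ring of any complex with few vertices. We write $\Sq$ for the total Steenrod square and $\chi(\Sq^j)$ for the degree $j$ part of $\Sq^{-1}$.

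\begin{theo}\label{thm:cup}
Let $K$ be a simplicial complex with $n$ vertices, let $i,j\ge1$ and $d=i+j$, and let $a\in H^j(K;\F_2)$. Suppose that, for some integer $r\ge\max\{0,n-d-3\}$, one of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $r\le d-1$ and $\binom r{i-1}$ is odd;
\item $r\le d$, $\binom ri$ is odd, and $\Sq a=a$.
\end{enumerate}
Then there is $\lambda\in\F_2$ such that $ab=\lambda\,\chi(\Sq^j)\,b$ for all $b\in H^i(K;\F_2)$.
\end{theo}

The alternative $\lambda=1$ is needed, as the $6$-vertex real and the $9$-vertex complex projective planes show.

Both proofs take place in the deleted product of the simplex on the vertex set, which is a sphere. This is the setting of Sarkaria's work on Kneser colorings \cite{Sa}. We use the fact that a certain open subset of this sphere is a manifold of small dimension. Theorem~\ref{thm:cup} then comes from Wu's formula and the instability of Steenrod squares, together with equivariant cohomology of $K\times K$ in the manner of Haefliger \cite{Ha}. Haefliger's description of the deleted product is available only for manifolds, and Lemma~\ref{lem:conductor} is our substitute for it. For Theorem~\ref{thm:main} we use the classical principle that the singular set of a map bounds its double point set.

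Theorem~\ref{thm:cup} is proved in Section~\ref{sec:cup}, and Theorem~\ref{thm:main} in Sections~\ref{sec:ax} and~\ref{sec:log}. Section~\ref{sec:appl} contains applications to longer products and to vector configurations.

\section{Preliminaries}

All simplicial complexes are finite and are identified with their geometric carriers. Ordinary cohomology has coefficients in $\F_2$. The degree $q$ part of an inhomogeneous class $y$ is denoted by $[y]_q$.

\subsection{Covering type}

\begin{prop}[Govc--Marzantowicz--Pave\v si\'c {\cite[Theorem 1.2]{GMP}}]
If $X$ has the homotopy type of a finite complex, then $\ct(X)$ is the least number of vertices of a simplicial complex homotopy equivalent to $X$.
\end{prop}

The upper bound in Theorem~\ref{thm:main} follows from \cite{KN}. It also has the following short proof by a cover.

\begin{lemma}\label{lem:upper}
The space $S^i\times S^j$ is covered by $2(i+j)+4$ products of two open hemispheres. Every cover by such products is good.
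\end{lemma}

\begin{proof}
Let $d=i+j$ and let $L\subset\R^{d+2}$ be a generic subspace of dimension $i+1$. Regard $S^i$ and $S^j$ as the unit spheres of $L$ and $L^\perp$. A point $\xi\in S^i$ has at most $i$ zero coordinates, and a point $\eta\in S^j$ has at most $j$. Hence not all products $\xi_t\eta_t$ vanish. Their sum is zero, so one of them is positive. Therefore the sets $\{\xi_t>0\}\times\{\eta_t>0\}$ and $\{\xi_t<0\}\times\{\eta_t<0\}$ form a cover. Finally, a non-empty intersection of open hemispheres is contractible.
\end{proof}

\subsection{Biskew maps}

A map $S^i\times S^j\to S^{r-1}$ which is odd in each variable is called \emph{biskew}. The induced map of projective spaces is called \emph{axial}. Let $\hs(i,j)$ be the least $r$ with $(x+y)^r=0$ in $\F_2[x,y]/(x^{i+1},y^{j+1})$. By Hopf's theorem \cite{Ho} and polynomial multiplication,
\[ \max\{i,j\}+1\le\hs(i,j)\le\ax(i,j)\le d+1 .\]
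The above algebra satisfies Poincar\'e duality. So, for $r\le d$, the class $(x+y)^r$ vanishes if and only if $(x+y)^{r+t}y^{d-r-t}=0$ for $0\le t\le d-r$. This gives
\begin{equation}\label{eq:hs}
\hs(i,j)=1+\max\Big\{r : 0\le r\le d,\ \tbinom ri\text{ is odd}\Big\}.
\end{equation}

Let $\phi(i)$ be the number of integers in $[1,i]$ congruent to $0$, $1$, $2$ or $4$ modulo $8$.

\begin{prop}[Adams \cite{Ad}]\label{prop:adams}
If there is a biskew map $S^i\times S^j\to S^j$, then $2^{\phi(i)}$ divides $j+1$.
\end{prop}

Indeed, such a map sends the sphere bundle of $j+1$ copies of the Hopf line bundle over $\RP^i$ to $S^j$, with odd degree on each fibre. By the mod $k$ Dold theorem of \cite{Ad}, an odd multiple of this bundle is fibre homotopy trivial. The Hopf line bundle has order $2^{\phi(i)}$ in the reduced $J$-group of $\RP^i$.

\subsection{Equivariant cohomology of a square}

Let $G=\Z/2$ act on $K\times K$ by exchanging the factors, and write $H_G^*(\mathrm{pt})=\F_2[x]$. The equivariant cohomology of the diagonal is $H^*(K)[x]$. The complement of the diagonal is denoted by $\Conf(K)$.

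\begin{prop}[Steenrod, see \cite{SE,Ha}]\label{prop:steenrod}
For $c\in H^q(K)$ there is a class $Pc\in H^{2q}_G(K\times K)$ whose underlying class is $c\times c$ and whose restriction to the diagonal is $\sum_l x^{q-l}\Sq^lc$. The space $H^*_G(K\times K)$ is spanned by the classes $x^kPc$ and by transfers, and transfers restrict to zero on the diagonal. A class is determined by its underlying class and its restriction to the diagonal.
\end{prop}

The series $s=\Sq^{-1}x$ satisfies $x=s+s^2$, so $dx=ds$. Taking residues shows that, for $N>k\ge e$,
\begin{equation}\label{eq:res}
[\,s^e(1+s)^N\,]_k=\binom{N-k-1}{k-e}x^k .
\end{equation}

\subsection{Euler classes in normal bordism}\label{ssec:bordism}

Let $\Gamma=\langle\tau,\sigma\rangle\cong\Z/2\times\Z/2$. Let $\alpha$ and $\beta$ be the real characters with kernels $\langle\sigma\rangle$ and $\langle\tau\rangle$ respectively, and put $\gamma=\alpha\beta$. The unit sphere of a representation $V$ is denoted by $S(V)$.

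For a virtual representation $V$, let $\Omega(V)$ be the bordism group of closed smooth free $\Gamma$-manifolds $Z$ with a stable equivariant isomorphism $TZ\cong V$. This is a normal bordism group of $B\Gamma$. Let $Q$ be a free $\Gamma$-manifold without boundary with $TQ\cong V$ stably, and let $\varphi\colon Q\to V'$ be an equivariant map to a representation, with compact zero set. The zero set of a transverse approximation defines a class $[\varphi]\in\Omega(V-V')$. Transversality gives the following properties.
\begin{enumerate}[(Z1)]
\item The class $[\varphi]$ is unchanged by an equivariant homotopy with compact zero set, and by restriction to an invariant open neighborhood of the zero set. In particular, it is independent of $\varphi$ if $Q$ is compact.
\item We have $[\varphi]=0$ if $(Q,\varphi)$ is the boundary of a pair of the same kind with compact zero set.
\item If $\varphi=(\varphi_1,\varphi_2)$ and $\varphi_2$ is smooth and transverse to $0$, then $[\varphi]=[\varphi_1|_{\varphi_2^{-1}(0)}]$.
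\end{enumerate}

Let $\theta(i,j,r)$ be the class of any equivariant map $S((i+1)\alpha)\times S((j+1)\beta)\to r\gamma$, where the spheres are framed as hypersurfaces.

\begin{prop}[Koschorke {\cite[Theorem 3.7]{Ko}}]\label{prop:kos}
Let $E$ be a vector bundle of rank $r$ over a closed smooth manifold $B$ of dimension $d\le2r-3$. Then $E$ has a nowhere zero section if and only if the zero set of a transverse section represents $0$ in the normal bordism group $\Omega_{d-r}(B;E-TB)$.
\end{prop}

\begin{lemma}\label{lem:theta}
If $1\le i\le j<r$ and $\theta(i,j,r)=0$, then $\ax(i,j)\le r$.
\end{lemma}

\begin{proof}
The classifying map $B=\RP^i\times\RP^j\to B\Gamma$ is $i$-connected, and $i+j-r<i$. So it induces an isomorphism of normal bordism groups in dimension $i+j-r$. If $i+j\le2r-3$, Proposition~\ref{prop:kos} yields a nowhere zero section of the bundle associated with $r\gamma$, and hence a biskew map.

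The only remaining case is $i=j=k$ and $r=k+1$. If $k\ge2$, then $\theta(k-1,k,r)$ is the image of $\theta(k,k,r)$ under the homomorphism which takes the zero set of a generic map to $\alpha$. Thus it vanishes, and the first case gives a biskew map $S^{k-1}\times S^k\to S^k$. By Proposition~\ref{prop:adams}, $2^{\phi(k-1)}$ divides $k+1$, which forces $k\in\{3,7\}$. For $k=1,3,7$ the required map is the multiplication of complex numbers, quaternions or octonions.
\end{proof}

\section{Cup products in complexes with few vertices}\label{sec:cup}

In the next two lemmas, $K$ is a complex of dimension at most $d$ with $n$ vertices. The number of vertices enters only through the first of them. For $y\in\R^m$ we write $y=y^+-y^-$ for the decomposition into positive and negative parts.

\begin{lemma}\label{lem:wu}
Let $m\ge\max\{n,d+3\}$ and $y\in H^q_G(K\times K)$. If $2k>m-q-4$ and $q+k>d$, then the restriction of
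\[ \big[\Sq^{-1}\big((1+x)^{m-2}y\big)\big]_{q+k} \]
to $\Conf(K)$ is $0$ or $x^{q+k}$.
\end{lemma}

\begin{proof}
Regard $K$ as a subcomplex of the standard simplex $\Delta\subset\R^m$. Let $S$ be the space of pairs $(p,p')\in\Delta\times\Delta$ with disjoint supports. The map $(p,p')\mapsto p-p'$ identifies $S$ with an antipodal $(m-2)$-sphere. Consider the subcomplexes
\[ A=\{(p,p')\in S:p\in K\},\qquad A'=\{(p,p')\in S:p'\in K\},\qquad T=A\cap A' .\]
The fibres of the projection $A\to K$ are non-empty simplices, so $H^*(A)\cong H^*(K)$. Moreover, $T$ is an equivariant deformation retract of $\Conf(K)$. To see this, move $p$ and $p'$ linearly to the normalizations of $(p-p')^+$ and $(p-p')^-$. Both points stay in their carrier simplices, and their difference stays a positive multiple of $p-p'$.

Let $Z=(A\times\{1\})\cup(T\times[-1,1])\cup(A'\times\{-1\})$, with $G$ reversing the interval, and let $Z_0\subset Z$ be the union of the two ends. The projection $Z\to A\cup A'$ is equivariant and is a homotopy equivalence. Let $t\in H^1_G(Z,Z_0)$ be the pullback of the Thom class of $([-1,1],\{\pm1\})$. It satisfies $\Sq t=(1+x)t$ and maps to $x$ in $H^1_G(Z)$. Define $\partial$ as the composite
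\[ H^l_G(T)\xrightarrow[\cong]{\ \cdot t\ }H^{l+1}_G(Z,Z_0)\longrightarrow H^{l+1}_G(Z)\cong H_G^{l+1}(A\cup A')\xrightarrow{\ \delta\ }H^{l+2}_G(S,A\cup A') .\]
This map is $\F_2[x]$-linear, and
\begin{equation}\label{eq:sqd}
\Sq\partial y=\partial\big((1+x)\Sq y\big).
\end{equation}
For $l>d$ the second arrow is injective, since $H^l_G(Z_0)=H^l(A)=0$. The kernel of $\delta$ is spanned by $x^{l+1}$, which is the image of $x^l$. Hence, for $l>d$, the kernel of $\partial$ is spanned by $x^l$.

Put $N=(S\setminus(A\cup A'))/G$. This is an open subset of $\RP^{m-2}$, and $H^*_G(S,A\cup A')=H^*_c(N)$. Its total Wu class $v$ satisfies $\Sq v=(1+x)^{m-1}$. Let $z=\partial(y|_T)\in H^{q+2}_c(N)$. For every $c\in H^{m-q-4-k}(N)$, Wu's formula gives
\[ \langle v\cdot c\cdot\Sq^{-1}z,[N]\rangle=\langle\Sq(c\cdot\Sq^{-1}z),[N]\rangle=\langle\Sq^kc\cdot z,[N]\rangle=0,\]
because $k>\deg c$. By Poincar\'e duality, $[v\Sq^{-1}z]_{q+k+2}=0$. On the other hand, \eqref{eq:sqd} gives
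\[ v\Sq^{-1}z=\Sq^{-1}\big((1+x)^{m-1}z\big)=\partial\Sq^{-1}\big((1+x)^{m-2}y|_T\big).\]
So the class in the statement restricts to an element of $\ker\partial$ of degree $q+k>d$.
\end{proof}

For a homogeneous class $z\in H^*_G(K\times K)$, let $\bar z\in H^*(K)$ be obtained by restricting $z$ to the diagonal and setting $x=1$. Thus $\overline{x^kPc}=\Sq c$.

\begin{lemma}\label{lem:conductor}
Let $i+j=d$ and $z\in H_G^{d+j-1}(K\times K)$. If $xz$ restricts to zero on $\Conf(K)$, then $[\Sq^{-1}(\bar z\,b)]_d=0$ for all $b\in H^i(K)$.
\end{lemma}

\begin{proof}
Identify $K$ with the diagonal, and let $\delta\colon H^*(K)[x]\to H_G^{*+1}(K\times K,K)$ be the coboundary. The underlying non-equivariant class of $\delta b$ is zero, since $b$ is the restriction of $b\times1$. By the Gysin sequence, $\delta b=xc$ for some $c\in H^i_G(K\times K,K)$.

The class $c$ lifts to $H^*_G(K\times K,O)$ for an invariant open regular neighborhood $O$ of the diagonal. The class $xz$ lifts to $H^*_G(K\times K,\Conf(K))$. As $O$ and $\Conf(K)$ cover $K\times K$, we obtain
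\[ \delta(z|_K\cdot b)=z\cdot\delta b=xz\cdot c=0 .\]
Therefore $z|_K\cdot b$ is the restriction of a class in $H^{2d-1}_G(K\times K)$. By Proposition~\ref{prop:steenrod}, $\bar z\,b$ is a sum of classes $\Sq c'$ with $2\deg c'\le2d-1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
Restriction to the $d$-skeleton is injective on $H^d$, so we may assume $\dim K\le d$. Put $m=r+d+3$, and define
\[ y_l=\big[\Sq^{-1}\big((1+x)^{l-2}Pa\big)\big]_{d+j}. \]
Apply Lemma~\ref{lem:wu} with $q=2j$ and $k=i$. It shows that $y_l$ restricts to a multiple of $x^{d+j}$ on $\Conf(K)$ whenever $m\le l\le2d+3$.

In case (a) we have $m+1\le2d+3$, and we set
\[ y=y_m+y_{m+1}=\big[s(1+s)^{m-2}\Sq^{-1}Pa\big]_{d+j}. \]
This class is divisible by $x$. Modulo $H^{>j}(K)[x]$, its restriction to the diagonal is
\[ [s^{j+1}(1+s)^{m-2}]_d\;a=\binom r{i-1}x^da=x^da, \]
by \eqref{eq:res}.

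In case (b) we have $\Sq Pa=(1+x)^jPa$, since the two sides have the same underlying class and the same restriction to the diagonal. We set
\[ y=y_m=[(1+s)^{m-2-j}]_i\,Pa=\binom ri x^iPa=x^iPa .\]

In both cases $y$ is divisible by $x$, we have $\bar y\equiv a$ modulo $H^{>j}(K)$, and $y+\lambda x^{d+j}$ vanishes on $\Conf(K)$ for some $\lambda\in\F_2$. Write $y+\lambda x^{d+j}=xz$. Since $\dim K\le d$, we have $\bar z\,b=\lambda b+ab$ for every $b\in H^i(K)$. Now Lemma~\ref{lem:conductor} gives $\lambda\chi(\Sq^j)b+ab=0$.
\end{proof}

\begin{cor}\label{cor:cup}
Let $K$ be a complex with $n$ vertices. Let $b\in H^i(K)$ and $a\in H^j(K)$ satisfy $ab\ne0$, where $1\le i\le j$ and $d=i+j$.
\begin{enumerate}[{\rm(i)}]
\item If $ab\ne\chi(\Sq^j)b$, then $n\ge d+3+2^{\lfloor\log_2d\rfloor}$.
\item If $\Sq a=a$ and $\Sq b=b$, then $n\ge d+3+\hs(i,j)$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases the conclusion of Theorem~\ref{thm:cup} fails. So every $r\ge0$ satisfying (a) or (b) is smaller than $n-d-3$. For (i) take $r=2^{\lfloor\log_2d\rfloor}-1$. Then $i-1\le r\le d-1$ and $\binom r{i-1}$ is odd. For (ii) take $r=\hs(i,j)-1$ and use \eqref{eq:hs}.
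\end{proof}

\begin{remark}
If $d$ is a power of two, then (i) reads $n\ge2d+3$. This is attained by K\"uhnel's triangulation of $S^1\times S^{d-1}$ \cite{Ku}.
\end{remark}

\section{Biskew maps from complexes dominating $S^i\times S^j$}\label{sec:ax}

\begin{theo}\label{thm:ax}
Let $1\le i\le j$ and $d=i+j$. Let $K$ be a complex with $n$ vertices, and suppose that there are maps
\[ S^i\times S^j\xrightarrow{\ h\ }K\xrightarrow{\ (u,f)\ }S^i\times S^j \]
whose composite is homotopic to the identity. Then $n\ge d+3+\ax(i,j)$.
\end{theo}

Put $r=n-d-3$. By Corollary~\ref{cor:cup}\,(ii), we have $r\ge j+1$. In view of Lemma~\ref{lem:theta}, it remains to prove that $\theta(i,j,r)=0$.

We use the following representations of $\langle\tau\rangle$, where $\R^n_0\subset\R^n$ is the hyperplane of vectors with coordinate sum zero:
\[
\begin{array}{lll}
V=(\R^{i+1}\oplus\R^{j+1})^2, &\quad& \tau(\xi,\eta,\xi',\eta')=(\xi',\eta',\xi,\eta),\\[1mm]
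W=\R^n_0\oplus\R^{i+1}, && \tau(y,e)=(-y,e),\\[1mm]
H=\R\oplus\R^{i+1}\oplus(\R^{j+1})^2, && \tau(t,e,\eta,\eta')=(t,e,\eta',\eta).
\end{array}
\]
Let $C=\{(\xi,\eta):|\eta|\le|\xi|\}$, and write points of $C\times C$ as $(z,z')$ with $z=(\xi,\eta)$ and $z'=(\xi',\eta')$. Let $O\subset V$ be the set of pairs of distinct interior points of $C$. It is open, and $\tau$ acts freely on it.

\begin{lemma}\label{lem:factor}
There are equivariant maps $g\colon O\to W$ and $\Psi\colon W\to H$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item No zero of $\Psi$ is fixed by $\tau$.
\item There is an equivariant homotopy with compact zero set from $\kappa=\Psi\circ g$ to the map $\kappa_1(w)=(|w|-1,\ \xi+\xi',\ \eta,\ \eta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $K$ as a subcomplex of the standard simplex $\Delta\subset\R^n$. Since $K$ is not contractible, it lies in $\partial\Delta$. Extend $f$ to a continuous, positively homogeneous map $F\colon\R^n_{\ge0}\to\R^{j+1}$, and put
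\[ \Psi(y,e)=\big(|(y,e)|-1,\ e,\ F(y^+),\ F(y^-)\big). \]
A zero of $\Psi$ has $e=0$ and $y\ne0$. This proves (i).

The space of rays of $C$ is $S^i\times B^{j+1}$, and the rays in $\partial C$ form $S^i\times S^j$. By coning to the barycentre, extend $h$ to a map $p\colon S^i\times B^{j+1}\to\Delta$ which sends the interior to the interior of $\Delta$. Since $u\circ h$ is homotopic to the first projection, it extends to a map $U\colon S^i\times B^{j+1}\to S^i$ homotopic to the first projection. We view $p$ and $U$ as maps on $C\setminus\{0\}$ which are constant on rays.

Let $D=(C\times C)\cap S(V)$. Let $D_0\subset D$ be the subset where $z\in\partial C$, or $z'\in\partial C$, or $z=z'$. On $D_0$ define an equivariant map $(y,e)$ to $W$ by
\[ y=|\xi|\,|\xi'|\,\big(p(z)-p(z')\big),\qquad e=|\xi|\,U(z)+|\xi'|\,U(z'), \]
where a term with a vanishing scalar factor is understood to be zero.

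This map has no zero. Indeed, suppose $e=0$. Then $|\xi|=|\xi'|>0$ and $U(z)=-U(z')$. In particular $z\ne z'$, and by symmetry we may assume $z\in\partial C$, so that $p(z)\in K$. If $z'\notin\partial C$, then $p(z')\notin K$. If $z'\in\partial C$, then $u(p(z))=-u(p(z'))$. In either case $y\ne0$.

The pair $(D,D_0)$ is semialgebraic, $\tau$ acts freely on $D\setminus D_0$, and
\[ \dim D=2d+3\le n+i-1=\dim S(W), \]
because $r\ge j+1$. Hence the normalization of $(y,e)$ extends, cell by cell, to an equivariant map $D\to S(W)$. Extend it positively homogeneously to $C\times C$ and call the result $g$.

Now $\kappa(w)=(|w|-1,\kappa'(w))$, where $\kappa'$ is positively homogeneous. Equivariant homotopies of maps to a vector space extend from $D_0$ to $D$ with prescribed ends. So for (ii) it suffices to deform $\kappa'|_{D_0}$ to $(\xi+\xi',\eta,\eta')$, equivariantly and without zeros. Up to a positive factor, $\kappa'|_{D_0}=(e,F(y^+),F(y^-))$. We proceed in three steps.

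First, move $y^+$ linearly to $|\xi|p(z)$ and $y^-$ to $|\xi'|p(z')$. A zero could only occur where $e=0$, and there we may again assume $z\in\partial C\setminus\{0\}$. Then $y^+$ is non-zero and its support lies in that of $p(z)\in K$. So the segment from $y^+$ to $|\xi|p(z)$ consists of positive multiples of points of $K$, and $F$ does not vanish on it.

Second, $f\circ h$ is homotopic to the second projection. So we can deform $|\xi|F(p(z))$ to $\eta$ through homogeneous maps without zeros on $\partial C\setminus\{0\}$. We do this in $z$ and $z'$ simultaneously, keeping $e$ fixed. As before, no zero occurs.

Third, deform $U$ to the first projection through maps to $S^i$. A zero during this deformation would have $\eta=\eta'=0$, $|\xi|=|\xi'|>0$ and $z\ne z'$. No such point lies in $D_0$.
\end{proof}

The double points of $g$ on the zero set of $\kappa$ now provide the required null-bordism.

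\begin{proof}[Proof of Theorem~\ref{thm:ax}]
Regard $V$, $W$ and $H$ as representations of $\Gamma$ on which $\sigma$ acts trivially. Then
\begin{equation}\label{eq:reps}
V\otimes\beta=(d+2)\gamma\oplus(d+2)\beta,\qquad W\otimes\beta=(d+2+r)\gamma\oplus(i+1)\beta .
\end{equation}
Let $Y\subset O$ be a compact invariant set containing all zeros of the homotopy in Lemma~\ref{lem:factor}\,(ii). Choose an invariant open set $O'\supset Y$ with compact closure in $O$. Then choose $\varepsilon>0$ so small that the closed $\varepsilon$-neighborhoods of $Y$ and $\overline{O'}$ lie in $O'$ and $O$ respectively, and that
\begin{equation}\label{eq:eps}
|\kappa(w+\varepsilon v)+\kappa(w-\varepsilon v)-2\kappa(w)|<2|\kappa(w)|
\end{equation}
for all $w\in\overline{O'}\setminus O'$ and $v\in S(V)$.

Let $\tau$ act diagonally on $O\times O$ and let $\sigma$ exchange the factors. Then
\[ Q=\{(w_1,w_2)\in O\times O:\ |w_1-w_2|\ge2\varepsilon,\ w_2\ne\tau w_1\} \]
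is a free $\Gamma$-manifold with boundary. It has codimension zero in $V\times V\cong V\oplus(V\otimes\beta)$, which frames it. Consider the equivariant map
\[ \varphi\colon O\times O\to(W\otimes\beta)\oplus H,\qquad \varphi(w_1,w_2)=\big(g(w_1)-g(w_2),\ \kappa(w_1)+\kappa(w_2)\big). \]
At a zero of $\varphi$ we have $g(w_1)=g(w_2)$. Since $\kappa$ factors through $g$, it follows that $\kappa(w_1)=\kappa(w_2)=0$. Thus $(w_1,w_2)\in Y\times Y$, and $w_2\ne\tau w_1$ by Lemma~\ref{lem:factor}\,(i). So the zero set of $\varphi|_Q$ is compact, and (Z2) gives $[\varphi|_{\partial Q}]=0$.

We compute this class in a second way. The map $(w,v)\mapsto(w+\varepsilon v,w-\varepsilon v)$ identifies $O'\times S(V\otimes\beta)$ with an open subset of $\partial Q$ containing all zeros of $\varphi|_{\partial Q}$. On this subset, deform the second component of $\varphi$ linearly to $2\kappa(w)$, and then to $\kappa_1(w)$. By \eqref{eq:eps} and the choice of $Y$, this homotopy has compact zero set.

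The map $\kappa_1$ is transverse to $0$. Its zero set is the unit sphere of the subspace $\{(\xi,0,-\xi,0)\}\cong(i+1)\alpha$, with its standard framing. By (Z1) and (Z3), $[\varphi|_{\partial Q}]$ is therefore the class of an equivariant map
\[ S((i+1)\alpha)\times S(V\otimes\beta)\longrightarrow W\otimes\beta .\]
The domain is compact, so we are free to choose this map. By \eqref{eq:reps}, we can take as one component the linear projection of $V\otimes\beta$ onto the common summand $(d+2)\gamma\oplus(i+1)\beta$. Applying (Z3) again, we obtain the class of a map
\[ S((i+1)\alpha)\times S((j+1)\beta)\longrightarrow r\gamma .\]
All identifications of framings made here are induced by fixed linear isomorphisms of representations, so they do not affect the vanishing of a class. Hence $\theta(i,j,r)=0$, and $\ax(i,j)\le r$ by Lemma~\ref{lem:theta}.
\end{proof}

\section{A logarithmic bound for biskew maps}\label{sec:log}

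Hopf's bound can be weak. For instance, $\hs(k,k)=k+1$ if $k+1$ is a power of two. Much stronger obstructions were obtained from Brown--Peterson theory by Astey \cite{As} and Davis \cite{Da}. We need a version which is uniform in $i$ and $j$, and we derive it by their method. The ring $R$ below is Drinfeld's ring of level structures \cite{Dr}.

We use Morava $E$-theory of height two at the prime $2$, for which we refer to \cite{HKR}. It is an even periodic, complex oriented cohomology theory, and $E^0$ is a complete regular local ring of dimension two. The $2$-series of its formal group law is
\[ [2](T)=T\rho(T),\qquad \rho(T)=2+a_1T+a_2T^2+a_3T^3+\cdots, \]
where $(2,a_1)$ is the maximal ideal, $a_2\in(2,a_1)$, and $a_3$ is a unit. Furthermore, $E^*(B\Gamma)$ is concentrated in even degrees and
\[ E^0(B\Gamma)=E^0[[X,Y]]/([2](X),[2](Y)), \]
where $X$ and $Y$ are the Euler classes of the complexifications of $\alpha$ and $\beta$.

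Define
\[ R=E^0[[X,Y]]/(\rho(X),\rho'(X,Y)),\qquad \rho'(X,Y)=\frac{\rho(X)-\rho(Y)}{X-Y}. \]
The two relations have linear terms $2$ and $a_1$. So $R$ is a regular local ring of dimension two with maximal ideal $\mathfrak m=(X,Y)$, and $2,a_1,a_2\in\mathfrak m^2$. Expanding $\rho(X)-X\rho'(X,Y)=0$ gives
\begin{equation}\label{eq:two}
2\equiv a_3XY(X+Y)\pmod{\mathfrak m^4}.
\end{equation}

\begin{lemma}\label{lem:euler}
If there is a biskew map $S^{2A-1}\times S^{2B-1}\to S^{2c-1}$, then $(X-Y)^c\in(X^A,Y^B)$ in $R$.
\end{lemma}

\begin{proof}
Since $[2](Y)=0$, the Euler class of the complexification of $\gamma$ is the formal difference of $X$ and $Y$. This is a unit multiple of $X-Y$. The biskew map is a nowhere zero section of $c$ copies of this line bundle over $M=\RP^{2A-1}\times\RP^{2B-1}$. Hence $(X-Y)^c$ vanishes in $E^0(M)$.

Up to homotopy, $M'=\RP^{2A-1}\times\RP^\infty$ is a sphere bundle over $B\Gamma$ with Euler class $X^A$, and $M$ is a sphere bundle over $M'$ with Euler class $Y^B$. As $E^*(B\Gamma)$ is even, the first Gysin sequence gives $E^0(M')=E^0(B\Gamma)/(X^A)$. The second shows that the kernel of $E^0(M')\to E^0(M)$ is generated by $Y^B$. So $(X-Y)^c\in(X^A,Y^B)$ in $E^0(B\Gamma)$, and $R$ is a quotient of this ring.
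\end{proof}

\begin{prop}\label{prop:log}
For $1\le i\le j$ and $d=i+j$ we have $\ax(i,j)>d-32\log_2d$.
\end{prop}

\begin{proof}
Let $q$ be the least power of two with $q>2\log_2d$, so that $q\le4\log_2d$. We show that $\ax(i,j)>d-8q$. If $i<4q$, this follows from $\ax(i,j)\ge j+1$. Otherwise, let $m$ and $m'$ be the largest multiples of $q$ with $2(m+q)\le i$ and $2(m'+q)\le j$. Both are positive, and $c=m+m'$ satisfies $2c>d-8q$.

Suppose that $\ax(i,j)\le2c$. Restricting to equators and applying Lemma~\ref{lem:euler}, we find that the ideal $I=(X^{m+q},Y^{m'+q})$ of $R$ contains $(X-Y)^c$. Hence it contains
\[ \zeta=\sum_{|k|<q}(-1)^{m'-k}\binom c{m+k}X^{m+k}Y^{m'-k}. \]
Let $\nu$ be the $2$-adic valuation and put $e=\nu\binom cm$. By Kummer's theorem $e\le\log_2d$, so $2e<q$. For $0<k<q$ we have
\[ \nu\binom c{m+k}-e=\sum_{l=0}^{k-1}\nu(m'-l)-\sum_{l=1}^{k}\nu(m+l)=\nu(m')-\nu(k)>0 .\]
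By symmetry, $\nu\binom c{m-k}>e$ as well. By \eqref{eq:two}, the term with $k=0$ is therefore the unique term of $\zeta$ of least $\mathfrak m$-adic order. So the initial form of $\zeta$ is a non-zero scalar multiple of
\[ X^mY^{m'}\big(XY(X+Y)\big)^e .\]
Its degree in $X$ is $m+2e<m+q$, and its degree in $Y$ is $m'+2e<m'+q$. But the associated graded ring of $R$ is a polynomial ring in $X$ and $Y$, in which the initial forms of elements of $I$ lie in $(X^{m+q},Y^{m'+q})$. This contradicts $\zeta\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two bounds are Theorem~\ref{thm:ax} and Lemma~\ref{lem:upper}. If $\binom di$ is odd, then $\hs(i,j)=d+1$ by \eqref{eq:hs}, and the bounds coincide. The last assertion follows from Proposition~\ref{prop:log}.
\end{proof}

\section{Examples and applications}\label{sec:appl}

\begin{eg}\label{eg:small}
By Theorem~\ref{thm:main} and \cite{Ku}, the covering type of $S^1\times S^{d-1}$ is $2d+3$ for even $d$ and $2d+4$ for odd $d$. There are triangulations of $S^2\times S^2$, $S^2\times S^3$ and $S^3\times S^3$ with $11$, $12$ and $13$ vertices respectively \cite{Lu}. These match our lower bound, so the covering type is determined whenever $d\le7$.
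\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$(i,j)$&$(2,2)$&$(2,3)$&$(2,4)$&$(3,3)$&$(2,5)$&$(3,4)$\\
\hline
$\hs(i,j)$&4&4&7&4&8&8\\
\hline
$\ct(S^i\times S^j)$&11&12&16&13&18&18\\
\hline
\end{tabular}
\end{center}
We do not know whether $\ct(S^i\times S^j)=d+3+\ax(i,j)$ always holds. For $k\ne1,3,7$, the number $\ax(k,k)-1$ is the least dimension of a Euclidean space in which $\RP^k$ immerses \cite{AGJ}. So a positive answer would make the covering type of $S^k\times S^k$ equivalent to the immersion problem for $\RP^k$.
\end{eg}

Since Corollary~\ref{cor:cup} holds for arbitrary complexes, it can be applied to the induced subcomplexes which occur in the argument of \cite{AM,GMP}.

\begin{cor}
Let $\ell\ge2$ and $1\le k_1\le\dots\le k_\ell$, and put $d_t=k_t+\dots+k_\ell$. Then
\[ \ct(S^{k_1}\times\dots\times S^{k_\ell})\ \ge\ \sum_{t=1}^{\ell-1}(d_t+1)+\hs(k_{\ell-1},k_\ell)+2 .\]
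\end{cor}

\begin{proof}
Let $c$ and $c'$ be classes of positive degree on a complex $K$ with $cc'\ne0$. Then $K$ has a simplex $\Delta$ of dimension $\deg(cc')$. Let $K'$ be the subcomplex induced on the vertices outside $\Delta$. The open set $K\setminus K'$ deformation retracts onto $\Delta$, so $c$ vanishes on it. The open set $K\setminus\Delta$ deformation retracts onto $K'$. These two sets cover $K$, and therefore $c'|_{K'}\ne0$.

Apply this $\ell-2$ times, starting with the product of the $\ell$ generators. After $\sum_{t\le\ell-2}(d_t+1)$ vertices have been deleted, the product of the last two generators is still non-zero. Both have trivial Steenrod squares, so Corollary~\ref{cor:cup}\,(ii) applies to the remaining complex.
\end{proof}

Finally, the bound for good covers has an elementary geometric consequence.

\begin{cor}
Let $1\le i\le j$, $d=i+j$ and $n<d+3+\ax(i,j)$. For any vectors $a_1,\dots,a_n\in\R^{i+1}$ and $b_1,\dots,b_n\in\R^{j+1}$ there are unit vectors $\xi$ and $\eta$ such that
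\[ \min\{\langle a_t,\xi\rangle,\langle b_t,\eta\rangle\}\le0\qquad\text{for all }t. \]
If $\binom di$ is odd, this conclusion holds for $n=2d+3$ and fails for $n=2d+4$.
\end{cor}

\begin{proof}
Otherwise the non-empty sets among $\{\langle a_t,\cdot\rangle>0\}\times\{\langle b_t,\cdot\rangle>0\}$ form a good cover of $S^i\times S^j$ with at most $n$ members, contrary to Theorem~\ref{thm:main}. Sharpness follows from Lemma~\ref{lem:upper}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams. On the groups $J(X)$, I and II. \emph{Topology}, 2:181--195, 1963, and 3:137--171, 1965.

\bibitem{AGJ} J.~Adem, S.~Gitler, and I.~M. James. On axial maps of a certain type. \emph{Bol. Soc. Mat. Mexicana (2)}, 17:59--62, 1972.

\bibitem{AM} P.~Arnoux and A.~Marin. The K\"uhnel triangulation of the complex projective plane from the view point of complex crystallography, II. \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A}, 45:167--244, 1991.

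\bibitem{As} L.~Astey. Geometric dimension of bundles over real projective spaces. \emph{Quart. J. Math. Oxford (2)}, 31:139--155, 1980.

\bibitem{BD} B.~Bagchi and B.~Datta. Minimal triangulations of sphere bundles over the circle. \emph{J. Combin. Theory Ser. A}, 115:737--752, 2008.

\bibitem{BM} E.~Borghini and E.~G. Minian. The covering type of closed surfaces and minimal triangulations. \emph{J. Combin. Theory Ser. A}, 166:1--10, 2019.

\bibitem{BK} U.~Brehm and W.~K\"uhnel. Combinatorial manifolds with few vertices. \emph{Topology}, 26:465--473, 1987.

\bibitem{CSS} J.~Chestnut, J.~Sapir, and E.~Swartz. Enumerative properties of triangulations of spherical bundles over $S^1$. \emph{European J. Combin.}, 29:662--671, 2008.

\bibitem{Da} D.~M. Davis. A strong non-immersion theorem for real projective spaces. \emph{Ann. of Math. (2)}, 120:517--528, 1984.

\bibitem{Dr} V.~G. Drinfeld. Elliptic modules. \emph{Math. USSR-Sb.}, 23:561--592, 1974.

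\bibitem{FHMNV} F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti, and A.~Vasileuski. Superpolynomial lower bounds for vertex numbers of real projective space triangulations via a topological Figiel--Lindenstrauss--Milman theorem. \texttt{arXiv:2609.10402}, 2026.

\bibitem{GMP} D.~Govc, W.~Marzantowicz, and P.~Pave\v si\'c. Estimates of covering type and the number of vertices of minimal triangulations. \emph{Discrete Comput. Geom.}, 63:31--48, 2020.

\bibitem{Ha} A.~Haefliger. Points multiples d'une application et produit cyclique r\'eduit. \emph{Amer. J. Math.}, 83:57--70, 1961.

\bibitem{Ho} H.~Hopf. Ein topologischer Beitrag zur reellen Algebra. \emph{Comment. Math. Helv.}, 13:219--239, 1941.

\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel. Generalized group characters and complex oriented cohomology theories. \emph{J. Amer. Math. Soc.}, 13:553--594, 2000.

\bibitem{KW} M.~Karoubi and C.~Weibel. On the covering type of a space. \emph{Enseign. Math.}, 62:457--474, 2016.

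\bibitem{KN} S.~Klee and I.~Novik. Centrally symmetric manifolds with few vertices. \emph{Adv. Math.}, 229:487--500, 2012.

\bibitem{Ko} U.~Koschorke. \emph{Vector Fields and Other Vector Bundle Morphisms: A Singularity Approach}, volume 847 of \emph{Lecture Notes in Mathematics}. Springer, 1981.

\bibitem{Ku} W.~K\"uhnel. Higher-dimensional analogues of Cs\'asz\'ar's torus. \emph{Results Math.}, 9:95--106, 1986.

\bibitem{Lu} F.~H. Lutz. Triangulated manifolds with few vertices: Combinatorial manifolds. \texttt{arXiv:math/0506372}, 2005.

\bibitem{Sa} K.~S. Sarkaria. A generalized Kneser conjecture. \emph{J. Combin. Theory Ser. B}, 49:236--240, 1990.

\bibitem{SE} N.~E. Steenrod and D.~B.~A. Epstein. \emph{Cohomology Operations}, volume~50 of \emph{Annals of Mathematics Studies}. Princeton University Press, 1962.

\end{thebibliography}
}

\end{document}
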